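\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fhat}{\hat f_n}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{Sharp Conditions for the Plug-in Principle for Integrated Functionals of a Nonincreasing Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
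We study the Grenander plug-in estimator of $\int g(f(x),x)\,dx$ for an arbitrary nonincreasing density $f$, which may be unbounded and may have heavy tails. We prove a distribution-free variance inequality and deduce that, after deterministic centering, the estimator has a limit law at rate $\sqrt n$ under first order differentiability and a square integrable envelope. We then determine when the centering can be the true value. For linear functionals we obtain a necessary and sufficient condition for this to hold at all bounded, compactly supported densities. The condition is that the local $L_2$-oscillations of the weight have vanishing sum over fine partitions, and it replaces the bounded variation assumption of \citet{MS18}. For a class of functionals $\int h(f(x))\,dx$ that contains the Shannon entropy and $\int f^p$ for every $p>0$, we show that the plug-in estimator is asymptotically efficient if and only if the information bound is finite.
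\end{abstract}

\noindent\textbf{Keywords:} Efron--Stein inequality, efficient estimation, entropy, Grenander estimator, least concave majorant, maximal function.

\section{Introduction}
A density estimator is particularly useful if substituting it into a functional gives a good estimator of that functional, with no further tuning or bias correction \citep{BR03}. Shape-constrained maximum likelihood estimators are natural candidates for this property, since they have no bandwidth to adjust. The basic example is the estimator of \citet{G56} for a nonincreasing density.

Existing limit theorems for functionals of the Grenander estimator assume, among other things, that the density is bounded and that its tail is light enough. Neither assumption appears in the information bound of the problem. In this paper we ask whether a finite information bound is by itself sufficient. We find that it essentially is for the random fluctuations of the estimator, that in general it is not for the bias, and that it is both necessary and sufficient for the classical entropy and power functionals.

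\subsection{Problem formulation and main results}
Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, distribution function $F$ and nonincreasing density $f$ on $(0,\infty)$, and let $\fhat$ be the Grenander estimator. For known functions $g$ and $h$ consider
\[
\tau(g,f):=\int g(f(x),x)\,dx,\qquad \mu(h,f):=\int h(f(x))\,dx .
\]
Write $\dot g$ for the derivative of $g$ in its first argument and put $\psi(x):=\dot g(f(x),x)$. The nonparametric information bound for $\tau(g,f)$ is $\Var\psi(X_1)$.

Our starting point (Theorem~\ref{thm:bounds}) is a pair of finite sample inequalities, valid for every nonincreasing $f$ and every $w\in L_2(P)$:
\begin{equation}\label{eq:intro}
\Var\int w\fhat\le\frac{36}{n}\int w^2f,\qquad
\Big|\E\int w(\fhat-f)\Big|\le\frac{C}{\sqrt n}\,\sup\sum_j\inf_{c\in\R}\Big(\int_{I_j}(w-c)^2f\Big)^{1/2}.
\end{equation}
Here $C$ is universal and the supremum is over finite families of disjoint intervals $I_j$.

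The variance bound leads to a limit law for $\sqrt n\{\tau(g,\fhat)-c_n\}$, with deterministic $c_n$, that needs no smoothness of $g$ in $x$ and only one derivative in its first argument (Theorem~\ref{thm:fluct}). The bias bound allows us to take $c_n=\tau(g,f)$ when the sum in \eqref{eq:intro} vanishes as the intervals shrink and $\dot g$ has a little more regularity (Theorem~\ref{thm:main}). Theorem~\ref{thm:nec} shows that this oscillation condition is necessary: it characterizes the linear functionals for which the limit theorem holds at all bounded, compactly supported densities.

For $\mu(h,f)$ no oscillation condition is needed. Theorem~\ref{thm:mu} shows, for a class of convex or concave $h$, that the plug-in estimator is efficient whenever $h'\circ f\in L_2(P)$, and that otherwise no centering gives a $\sqrt n$-rate.

\subsection{Relation to earlier work}
The closest result is the main theorem of \citet{MS18}. It gives the limit law of $\sqrt n\{\tau(g,\fhat)-\tau(g,f)\}$ when $f$ is bounded, $\int f^{1-\alpha}<\infty$ for some $\alpha>0$, the second derivative $\ddot g(z,x)$ is uniformly bounded for bounded $z$, and $\psi$ has bounded variation. These conditions exclude the entropy unless $f$ is bounded away from zero on its support. Theorem~\ref{thm:main} contains that theorem. It removes the tail condition, allows unbounded $f$, and relaxes both conditions on $g$ to their critical thresholds. As in that paper, the limit is described through the weak convergence theorem of \citet{BF17}.

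\citet{J14} obtained limit laws for linear functionals and for the entropy when $f$ is bounded with bounded support, and identified the non-Gaussian contribution of flat parts of $f$. Uniform central limit theorems are given by \citet[Chapter 7]{GN16} and \citet{S15}. The latter covers weights of H\"older smoothness greater than $1/2$, for densities that are bounded, bounded away from zero and strictly curved on a compact support. We do not treat misspecification, as \citet{J14} does, or uniformity over classes of weights. The uniform density, where the limit for $\mu(h,\fhat)$ at rate $\sqrt n$ is degenerate, is analyzed at its own rate by \citet{MS18} and \citet{G19}. Nonasymptotic $L_1$-risk bounds for $\fhat$ go back to \citet{B89}, and pointwise bias bounds for isotonic regression are given by \citet{DSBR20}.

Several tools are borrowed. The use of the Efron--Stein inequality to obtain a limit law with deterministic centering follows \citet{dBL19}, who work with transportation costs. Sums of local oscillations go back to \citet{JN61}, and the partitioning in Lemma~\ref{lem:osc} is in the manner of \citet{BS67}. The quantity $R_n$ in Section~\ref{sec:pfmain} is built from the excess mass of \citet{MSa91}.

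\subsection{Outline}
Section~\ref{sec:tau} contains the assumptions and the results on $\tau(g,f)$. Section~\ref{sec:mu} treats $\mu(h,f)$. Section~\ref{sec:disc} lists some questions that we leave open. All proofs are collected in Section~\ref{sec:proofs}.

\section{The General Functional $\tau(g,f)$}\label{sec:tau}
\subsection{Preliminaries}
We take $f$ to be left-continuous and put $s:=\sup\{x:f(x)>0\}\le\infty$ and $\s:=(0,s)$. Both $f$ and $\fhat$ vanish beyond $s$, so integrals in $x$ are taken over $\s$. We write $P[w]:=\int w\,dP$ and $\|w\|:=P[w^2]^{1/2}$. The empirical measure and distribution function are $\P_n$ and $\F_n$. The least concave majorant (LCM) of $\F_n$ is $\hat F_n$, and $\fhat$ is its left derivative. A \emph{flat interval} is a maximal open interval $I\subset\s$ on which $f$ takes a constant value $f_I$. We call $w$ a \emph{function of $f$} if $w=\phi\circ f$ a.e.\ for some Borel $\phi$. If $f$ is strictly decreasing on $\s$, every $w$ is a function of $f$. For $w\in L_2(P)$ let
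\[
Z_n(w):=\sqrt n\int w(\fhat-f),\qquad b_n(w):=\E Z_n(w).
\]

Let $\G:=\mathbb B\circ F$, with $\mathbb B$ a Brownian bridge. Let $\hat\G$ be obtained by replacing $\G$, on each flat interval, by its LCM over that interval. By \citet[Proposition 2.1 and Theorem 2.1]{BF17}, for every concave $F$,
\[
\sqrt n(\hat F_n-F)\dto\hat\G\quad\text{in }\ell^\infty[0,\infty).
\]
Marshall's inequality $\|\hat F_n-F\|_\infty\le\|\F_n-F\|_\infty$ and the Dvoretzky--Kiefer--Wolfowitz inequality give
\begin{equation}\label{eq:dkw}
\P(\|\hat F_n-F\|_\infty>t)\le2e^{-2nt^2}.
\end{equation}
Hence, if $w$ has bounded variation, then $Z_n(w)\dto Y(w):=-\int\hat\G\,dw$, with convergence of all moments. For such $w$ put $m(w):=\E Y(w)$ and $Y_0(w):=Y(w)-m(w)$.

The mean $m(w)$ can be computed. Doob's transformation between Brownian motion and the bridge preserves affine majorants \citep[see][]{G83}. Brownian scaling then shows that the LCM of $\mathbb B$ has mean $\kappa\sqrt{u(1-u)}$ at $u$, for a constant $\kappa\in(0,\infty)$. For $I=(a,b)$ put
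\[
\zeta_I(x):=\sqrt{\frac{(x-a)(b-x)}{b-a}}\;\one_I(x),\qquad \langle w\rangle_I:=-\int\zeta_I\,dw .
\]
Then, with sums over the flat intervals,
\begin{equation}\label{eq:mean}
\E\hat\G=\kappa\sum_I\sqrt{f_I}\,\zeta_I,\qquad m(w)=\kappa\sum_I\sqrt{f_I}\,\langle w\rangle_I .
\end{equation}

Finally, for $w\in L_2(P)$ and an interval $I\subset\s$ define
\[
\osc(w,I):=\inf_{c\in\R}\|(w-c)\one_I\|,\qquad V^\delta(w):=\sup\sum_j\osc(w,I_j),
\]
where the supremum is over finite families of disjoint intervals with $P(I_j)\le\delta$. Put
\[
V(w):=V^1(w),\qquad v(w):=\lim_{\delta\downarrow0}V^\delta(w).
\]
By the Cauchy--Schwarz inequality, $V(w)\le V^\delta(w)+\delta^{-1/2}\|w\|$. Thus $V(w)$ and $v(w)$ are finite or infinite together.

\subsection{Assumptions}
We call a nondecreasing, locally absolutely continuous function $\omega:(0,\infty)\to\R$ a \emph{gauge} if $W:=1+|\omega|$ satisfies, for some $K\ge1$,
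\begin{equation}\label{eq:gauge}
z\,\omega'(z)\le K\,W(z)\quad\text{a.e.},\qquad \int_0^zW(t)\,dt\le Kz\,W(z)\quad\text{for all }z>0 .
\end{equation}
Examples are $\log z$ and $z^{p-1}/(p-1)$ for $p>0$, $p\ne1$. A gauge is \emph{admissible} if $\omega\circ f\in L_2(P)$. We use the following conditions.
\begin{itemize}
\item[(B1)] $g(z,x)=g(0,x)+\int_0^z\dot g(t,x)\,dt$, where $g(0,\cdot)$ is integrable and $\dot g$ is Borel. For a.e.\ $x\in\s$, the function $\dot g(\cdot,x)$ is continuous at $f(x)$.
\item[(B2)] One of the following holds.
\begin{itemize}
\item[(a)] $|\dot g(z,x)|\le\Psi(x)+|\omega(z)|$ for some $\Psi\in L_2(P)$ and some admissible gauge $\omega$.
\item[(b)] $f$ is bounded, and for each $B$ there is $\Psi_B\in L_2(P)$ with $|\dot g(z,x)|\le\Psi_B(x)$ for $z\le B$.
\end{itemize}
\item[(B3)] $\psi\in L_2(P)$ and one of the following holds.
\begin{itemize}
\item[(a)] $|\dot g(z,x)-\psi(x)|\le|\omega(z)-\omega(f(x))|$ for some admissible gauge $\omega$.
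\item[(b)] $f$ is bounded, and for all $B,\epsilon>0$ there is $K_{B,\epsilon}$ such that, for $z\le B$ and $x\in\s$,
\[
|\dot g(z,x)-\psi(x)|\le\epsilon|z-f(x)|^{1/2}+K_{B,\epsilon}|z-f(x)| .
\]
\end{itemize}
\item[(B4)] $v(\psi)=0$.
\end{itemize}
Condition (B3) implies (B2). Under (B1) and (B2), the integrals $\tau(g,f)$ and $\tau(g,\fhat)$ converge absolutely and $\psi\in L_2(P)$. The gauge only serves to control $g$ where the density is very large or very small. Condition (B3)(b) holds for bounded $f$ if $\psi\in L_2(P)$ and $\dot g(\cdot,x)$ is locally H\"older of order greater than $1/2$, uniformly in $x$.

Condition (B4) is much weaker than bounded variation. If $\psi$ has finite $q$-variation for some $1\le q<2$, H\"older's inequality gives $V^\delta(\psi)=O(\delta^{1/q-1/2})$. Since $V^\delta(\one_{(0,x]})^2\le\min\{F(x),1-F(x),\delta\}$, (B4) also holds if $\int\sqrt{F(1-F)}\,|d\psi|<\infty$, which allows $\psi$ to be unbounded.

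\subsection{Finite sample bounds and the limit of $\tau(g,\fhat)$}
Our first result, proved in Section~\ref{sec:pfbounds}, holds for every nonincreasing density and every sample size.

\begin{theorem}\label{thm:bounds}
\textup{(i)} If $g(0,\cdot)$ is integrable and $|g(z,x)-g(z',x)|\le\Psi(x)|z-z'|$ with $\Psi\in L_2(P)$, then
\[
\Var\tau(g,\fhat)\le36\,\|\Psi\|^2/n .
\]
\textup{(ii)} There is a universal constant $C$ such that $|b_n(w)|\le C\,V(w)$ for all $w\in L_2(P)$.
\end{theorem}

Letting $n\to\infty$ gives $\E Y_0(w)^2\le36\|w\|^2$ and $|m(w)|\le CV(w)$ for $w$ of bounded variation. So the linear map $Y_0$ extends by continuity to all of $L_2(P)$. We will see that every $w$ with $v(w)=0$ is a limit of step functions in the seminorm $V$. For these $w$ we define $m(w)$ by continuity and put $Y(w):=Y_0(w)+m(w)$.

The next theorem, proved in Section~\ref{sec:pffluct}, describes the fluctuations of the estimator.

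\begin{theorem}\label{thm:fluct}
Under \textup{(B1)} and \textup{(B2)} there are constants $c_n$ such that
\[
\sqrt n\,\{\tau(g,\fhat)-c_n\}\dto Y_0(\psi).
\]
If $\psi$ is a function of $f$, then $\tau(g,\fhat)-c_n=(\P_n-P)[\psi]+o_\P(n^{-1/2})$, and the limit is $N(0,\Var\psi(X_1))$.
\end{theorem}

Under these conditions, therefore, the only possible obstruction to a limit law around the true value is a deterministic bias. Our main theorem, proved in Section~\ref{sec:pfmain}, identifies and controls it.

\begin{theorem}\label{thm:main}
Under \textup{(B1)} and \textup{(B3)},
\[
\sqrt n\,\{\tau(g,\fhat)-\tau(g,f)\}-b_n(\psi)\dto Y_0(\psi).
\]
In particular, $\tau(g,\fhat)$ is $\sqrt n$-consistent if $v(\psi)<\infty$. If \textup{(B4)} also holds, then
\begin{equation}\label{eq:main}
\sqrt n\,\{\tau(g,\fhat)-\tau(g,f)\}\dto Y(\psi).
\end{equation}
If moreover $\psi$ is a function of $f$, then $\tau(g,\fhat)-\tau(g,f)=(\P_n-P)[\psi]+o_\P(n^{-1/2})$.
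\end{theorem}

\begin{remark}[Comparison of assumptions]
The conditions of \citet{MS18} imply (B1), (B3)(b) and (B4), with no use of their tail condition. In that case $Y(\psi)=-\int\hat\G\,d\psi$ is their limit.
\end{remark}

\begin{remark}[Sharpness of (B3)(b)]
The requirement ``for all $\epsilon$'' cannot be weakened to ``for some $\epsilon$''. Take $f(x)=3/2-x$ on $(0,1)$ and $g(z,x)=|z-3/2+x|^{3/2}$. Then $\psi=0$, so $Y(\psi)=0$. But $\sqrt n\,\tau(g,\fhat)=\sqrt n\int|\fhat-f|^{3/2}$ converges in probability to a positive constant, by the central limit theorem of \citet{KL05} for the $L_k$-error with $k=3/2$.
\end{remark}

\begin{remark}[A finite information bound is not enough]\label{rem:mean}
Let $w(x)=x$, and let $f$ be proportional to $1$ on $(0,1]$ and to $8^{-k}k^{-2}$ on $(2^{k-1},2^k]$, $k\ge1$. Then $\E X_1^2<\infty$. However, $-b_n(w)=\int\sqrt n\,\E(\hat F_n-F)$ has a nonnegative integrand. Fatou's lemma and \eqref{eq:mean} bound its limit inferior from below by a positive multiple of $\sum_k1/k=\infty$. By Theorem~\ref{thm:bounds}(i), $Z_n(w)\to-\infty$ in probability. So the mean of $\fhat$ is not $\sqrt n$-consistent, although the sample mean is.
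\end{remark}

\subsection{Necessity of the oscillation condition}
Let $\mathcal D$ be the class of bounded nonincreasing densities with bounded support. Write $v_L(w)$ for $v(w)$ computed under the uniform law on $(0,L)$. The following characterization is proved in Section~\ref{sec:pfnec}.

\begin{theorem}\label{thm:nec}
Let $w$ be square integrable on bounded subintervals of $(0,\infty)$.
\begin{itemize}
\item[\textup{(i)}] $Z_n(w)$ is tight for every $f\in\mathcal D$ if and only if $v_L(w)<\infty$ for every $L$.
\item[\textup{(ii)}] $Z_n(w)$ converges in distribution for every $f\in\mathcal D$ if and only if $v_L(w)=0$ for every $L$.
\end{itemize}
Both statements remain true if $\mathcal D$ is restricted to densities that are strictly decreasing on their support.
\end{theorem}

\begin{remark}[The critical H\"older exponent]
For $0<\alpha<1$, the function $w(x)=\sum_{k\ge1}2^{-\alpha k}\cos(2^{k+1}\pi x)$ is H\"older of order $\alpha$. Integrating it against its $k$th cosine, which has mean zero on dyadic intervals of length $2^{-k}$, gives $V^{2^{-k}}(w)\ge2^{(1/2-\alpha)k}/2$ under the uniform law on $(0,1)$. So \eqref{eq:main} holds throughout $\mathcal D$ if $\alpha>1/2$. If $\alpha=1/2$, the estimator is $\sqrt n$-consistent throughout $\mathcal D$, but $Z_n(w)$ has no limit law for some $f$. If $\alpha<1/2$, it fails to be $\sqrt n$-consistent for some $f$.
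\end{remark}

\section{Efficiency of the Plug-in Estimator of $\mu(h,f)$}\label{sec:mu}
Let $h$ be continuous on $[0,\infty)$ with $h(0)=0$, and let $h'$ be locally absolutely continuous on $(0,\infty)$. In this setting the influence function is automatically a function of $f$, and (B4) can be dropped. The proof of the next theorem is in Section~\ref{sec:pfmu}.

\begin{theorem}\label{thm:mu}
\textup{(i)} If $|h''|\le\omega'$ a.e.\ for some admissible gauge $\omega$, then
\begin{equation}\label{eq:mu}
\mu(h,\fhat)-\mu(h,f)=(\P_n-P)[h'\circ f]+o_\P(n^{-1/2}).
\end{equation}
\textup{(ii)} If $h'$ or $-h'$ is a gauge, then for every nonincreasing density $f$ the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $h'\circ f\in L_2(P)$;
\item[\textup{(b)}] $\mu(h,f)$ is finite and $\sqrt n\{\mu(h,\fhat)-\mu(h,f)\}$ has a centered normal limit;
\item[\textup{(c)}] $\sqrt n\{\mu(h,\fhat)-c_n\}$ is tight for some constants $c_n$.
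\end{itemize}
In that case \eqref{eq:mu} holds, and the limiting variance is $\Var h'(f(X_1))$.
\end{theorem}

Taking $h(z)=z\log z$ and $h(z)=z^p$ gives the following.

\begin{corollary}
Let $f$ be any nonincreasing density and let $p>0$, $p\ne1$. If $\int f\log^2f<\infty$, then
\[
\sqrt n\Big(\int\fhat\log\fhat-\int f\log f\Big)\dto N\big(0,\Var\log f(X_1)\big).
\]
If $\int_\s f^{2p-1}<\infty$, then
\[
\sqrt n\Big(\int\fhat^{\,p}-\int f^p\Big)\dto N\Big(0,\;p^2\int_\s f^{2p-1}-p^2\Big(\int f^p\Big)^2\Big).
\]
In each case, if the integral condition fails, the estimator is not tight at rate $\sqrt n$ under any deterministic centering.
\end{corollary}

\begin{remark}[Efficiency within the monotone model]
The variance in Theorem~\ref{thm:mu} is the information bound in the model of nonincreasing densities, even if $f$ has flat intervals. Let $\phi$ be smooth, with $\phi'$ compactly supported in $(0,\infty)$ and $P[\phi\circ f]=0$. For small $|t|$ the map $z\mapsto z\{1+t\phi(z)\}$ is increasing, so $f_t:=f\,(1+t\,\phi\circ f)$ stays in the model. Its score is $\phi\circ f$, and $\frac{d}{dt}\mu(h,f_t)|_{t=0}=P[(h'\circ f)(\phi\circ f)]$ by dominated convergence. These scores are dense among the centered functions of $f$ in $L_2(P)$, which include $h'\circ f-P[h'\circ f]$.
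\end{remark}

\section{Discussion}\label{sec:disc}
Our results separate the fluctuations of the plug-in estimator, which are governed by square integrability, from its bias, which is governed by local oscillation. Some questions remain. Theorem~\ref{thm:nec} concerns all densities in $\mathcal D$ at once. For a single $f$, condition (B4) need not be necessary; for instance, \citet{J14} allows weights in $L_\beta$, $\beta>2$, on finitely many flat intervals. The exact criterion at a single $f$ is the convergence of $b_n(\psi)$, and we have no more explicit form of it. We also do not claim that the regularity conditions \eqref{eq:gauge} are the weakest possible, or that the constant $36$ is optimal.

\section{Proofs}\label{sec:proofs}
Unless stated otherwise, $C$ denotes a universal constant that may change from line to line. Let $Q:=F^{-1}$ on $(0,1)$ and $\varphi:=f\circ Q$, so that $Q'=1/\varphi$ a.e. For $\lambda>0$ let $x_\lambda$ be the length of the interval $\{f>\lambda\}$. Put $U_i:=F(X_i)$, let $\mathbb U_n$ be their empirical distribution function, and let $\alpha_n(t):=\mathbb U_n(t)-t$.

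\subsection{Auxiliary results}
For fixed $u$, the process $t\mapsto\alpha_n(u\pm t)-\alpha_n(u)$ has the law of $\pm\alpha_n(t)$ on its domain. Since $\mathbb U_n(t)/t$ is a reverse martingale, Doob's inequalities give
\begin{equation}\label{eq:doob}
\E\sup_{t\ge r}\frac{|\alpha_n(t)|}{t}\le\frac2{\sqrt{nr}},\qquad
\P\Big(\sup_t\frac{\mathbb U_n(t)}t>L\Big)\le\frac1L .
\end{equation}
The second bound implies $\P(\fhat(0+)>B)\le f(0+)/B$.

\begin{lemma}\label{lem:drift}
For $u\in[0,1]$ and $0<\delta\le1$,
\[
\E\sup_{t\in[0,1]}\{|\alpha_n(t)-\alpha_n(u)|-\delta|t-u|\}\le\frac C{n\delta}.
\]
\end{lemma}
\begin{proof}
It suffices to take $u=0$. Let $S(r):=\sup_{t\le r\wedge1}|\alpha_n(t)|$. Doob's inequality for the martingale $\alpha_n(t)/(1-t)$ on $[0,1/2]$, and symmetry about $1/2$, give $\E S(r)^4\le Cr^2/n^2$ for $r\ge1/n$. Put $r_k:=2^k/(n\delta^2)$. The supremum is at most $S(r_0)+\sum_{k\ge0}(S(r_{k+1})-\delta r_k)_+$. Since $(a-b)_+\le a^4/b^3$, its mean is at most $C\sqrt{r_0/n}+C\sum_k(n^2\delta^3r_k)^{-1}\le C/(n\delta)$.
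\end{proof}

We will apply this through the following identity. For finite $x\in[0,s]$, $u=F(x)$ and $\lambda>0$,
\begin{equation}\label{eq:switch}
\sup_{y\ge0}\{\F_n(y)-\F_n(x)-\lambda(y-x)\}=\sup_t\{\alpha_n(t)-\alpha_n(u)+d(t)\},\quad d(t):=\int_u^t\Big(1-\frac\lambda\varphi\Big).
\end{equation}

For a finitely supported positive measure $\nu$ on $(0,\infty)$, let $\Gamma\nu$ be the left derivative of the LCM of $x\mapsto\nu(0,x]$. Thus $\fhat=\Gamma\P_n$. We have the usual formulas \citep[see, e.g.,][]{GJ14}
\begin{equation}\label{eq:minmax}
\Gamma\nu(x)=\inf_{0\le a<x}\ \sup_{b\ge x}\frac{\nu(a,b]}{b-a}=\sup_{b\ge x}\ \inf_{0\le a<x}\frac{\nu(a,b]}{b-a}.
\end{equation}
So $\Gamma$ is monotone and positively homogeneous. A \emph{block} is a maximal interval $B=(a,b]$ on which $\Gamma\nu$ is a positive constant. That constant is $\nu(B)/|B|$.

For $\Psi\ge0$ define the one-sided maximal function
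\[
H\Psi(x):=\sup_{0\le a<x}\frac1{x-a}\int_a^x\Psi .
\]
The maximal theorem of \citet{HL30} states that $\int_0^y(H\Psi)^2\le4\int_0^y\Psi^2$ for all $y$. Its discrete form states that, for $a_1,\dots,a_n\ge0$,
\begin{equation}\label{eq:HLd}
\sum_i\max_{j\le i}\Big(\frac{a_j+\dots+a_i}{i-j+1}\Big)^2\le4\sum_ia_i^2 .
\end{equation}
Since $f=\int_0^\infty\one_{(0,x_\lambda)}\,d\lambda$ a.e., the continuous form gives
\begin{equation}\label{eq:HL}
\|H\Psi\|\le2\|\Psi\| .
\end{equation}

\begin{lemma}\label{lem:dom}
For $\Psi\ge0$ we have $\int\Psi\,\Gamma\nu\le\int H\Psi\,d\nu$. Moreover, for every block $B$,
\[
\frac1{|B|}\int_B\Psi\le\frac1{\nu(B)}\int_BH\Psi\,d\nu .
\]
\end{lemma}
\begin{proof}
Add the atoms of $\nu$ one at a time from left to right. Suppose that an atom of mass $c$ is added at $x$, to the right of all atoms of $\nu'$. The new LCM follows the old one up to some point and is then linear up to $x$, with slope $\lambda$, say. So the derivative increases by $(\lambda-\Gamma\nu')_+\one_{(0,x]}$. This function is nondecreasing on $(0,x]$ and has integral $c$. It is therefore $c$ times a mixture of uniform densities on intervals $(a,x]$, and its integral against $\Psi$ is at most $c\,H\Psi(x)$. Summing proves the first claim. For the second, apply the first to $\nu|_B$, with the origin moved to the left endpoint of $B$.
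\end{proof}

In particular, $\E\int|w|\fhat\le2\|w\|$, so $b_n(w)$ is well defined.

\begin{lemma}\label{lem:count}
Let $\phi_+$ be nondecreasing and $\phi_-$ nonincreasing on $(0,\infty)$, both with values in $[0,M]$. Then
\[
\E\,\P_n[\phi_+\circ\fhat]\le P[\phi_+(2f)]+CM/n,\qquad \E\,\P_n[\phi_-\circ\fhat]\le P[\phi_-(f/2)]+CM/n .
\]
\end{lemma}
\begin{proof}
By integration over level sets and monotone limits, it suffices to treat $\phi_+=\one_{(\lambda,\infty)}$ and $\phi_-=\one_{(0,\lambda]}$. Write $\{\fhat>\lambda\}=(0,\hat x]$. Then $\hat x$ maximizes $\F_n(x)-\lambda x$.

If $\hat x>x_{\lambda/2}$, let $N$ and $t$ be the $\P_n$- and $P$-measures of $(x_{\lambda/2},\hat x]$. Then $N\ge\lambda(\hat x-x_{\lambda/2})\ge2t$, so $N\le4\{(N-t)-t/2\}$. Lemma~\ref{lem:drift} gives $\E\F_n(\hat x)\le F(x_{\lambda/2})+C/n$.

If $\hat x<x_{2\lambda}$, let $N$ and $t$ be the measures of $(\hat x,x_{2\lambda}]$. Then $N\le\lambda(x_{2\lambda}-\hat x)\le t/2$, so $N\le2\{(t-N)-t/4\}$. Lemma~\ref{lem:drift} gives $\E\{1-\F_n(\hat x)\}\le1-F(x_{2\lambda})+C/n$.
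\end{proof}

Adding a constant to a gauge preserves \eqref{eq:gauge}, with a different $K$, so from now on we assume $\omega(1)=0$. Then $W$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$. By \eqref{eq:gauge},
\begin{equation}\label{eq:doubling}
W(tz)\le\max(t,1/t)^K\,W(z)\qquad(t,z>0).
\end{equation}
For fixed $\epsilon\in(0,1)$ and large $n$, the set $\{W\le\epsilon\sqrt n\}$ is an interval, with endpoints $0\le z_n^-<1<z_n^+\le\infty$. The next lemma adapts the endpoint bounds of \citet[Lemma 3]{S15}.

\begin{lemma}\label{lem:range}
Let $\omega$ be admissible, and let $\Omega_n$ be the event that $f(X_i)$ and $\fhat(X_i)$ lie in $[z_n^-,z_n^+]$ for all $i\le n$. Then $\P(\Omega_n)\to1$.
\end{lemma}
\begin{proof}
Admissibility gives $nP(W\circ f\ge c\sqrt n)\to0$ for every $c>0$. By \eqref{eq:doubling}, for each fixed $L\ge1$, all $f(X_i)$ lie in $(Lz_n^-,z_n^+/L)$ with probability tending to one. Work on this event.

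If $z_n^+<\infty$, put $y:=x_{z_n^+/L}$. There is no observation in $(0,y]$, so
\[
\fhat(0+)\le\sup_{x>y}\frac{\P_n(y,x]}{x-y}\le\frac{z_n^+}L\,\sup_{x>y}\frac{\P_n(y,x]}{P(y,x]}.
\]
By \eqref{eq:doob}, the last supremum exceeds $L$ with probability at most $1/L$. At the other end, with $U_{(0)}:=0$, \eqref{eq:minmax} gives
\[
\fhat(X_{(n)})\ge f(X_{(n)})\Big/\max_{1\le j\le n}\frac{n(1-U_{(n-j)})}{j}.
\]
The maximum is $O_\P(1)$, by the exponential representation of uniform spacings and the strong law of large numbers. Now let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}\label{sec:pfbounds}
\subsubsection{The variance bound}
Part (i) is the case $\gamma=0$ of the following lemma.

\begin{lemma}\label{lem:var}
Let $\gamma\ge0$ be bounded, nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$, and put $\gamma^*(z):=\gamma(z)+\int_0^1\gamma(tz)\,dt$. Suppose that $g(0,\cdot)$ is integrable, $\Psi\in L_2(P)$, and
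\[
|g(z',x)-g(z,x)|\le\int_z^{z'}\{\Psi(x)+\gamma(y)\}\,dy\qquad(0\le z\le z').
\]
Then
\[
\{n\Var\tau(g,\fhat)\}^{1/2}\le6\|\Psi\|+\{\E\,\P_n[(\gamma^*\circ\fhat)^2]\}^{1/2}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dom} and \eqref{eq:HL}, $\tau(g,\fhat)$ is square integrable. Let $\Delta_i$ be the change in $\tau(g,\Gamma\P_n)$ when the atom at $X_{(i)}$ is deleted, without renormalizing. The Efron--Stein inequality \citep[Theorem 3.1]{BLM13} states that $\Var T\le\sum_i\E(T-T_i)^2$ whenever $T_i$ does not depend on $X_i$. Hence $\Var\tau(g,\fhat)\le\E\sum_i\Delta_i^2$.

Fix $i$ and put $\nu_t:=\P_n-(1-t)n^{-1}\delta_{X_{(i)}}$ for $0\le t\le1$. For $t>0$ let $B_t$ be the block of $\nu_t$ containing $X_{(i)}$, and let $\lambda_t:=\nu_t(B_t)/|B_t|$. By \eqref{eq:minmax}, $\Gamma\nu_t$ is continuous in $t$. The blocks are determined by the signs of finitely many affine functions of $t$, so they change at only finitely many values of $t$. Between these values, $\Gamma\nu_t$ varies only on $B_t$, and $d\lambda_t/dt=1/(n|B_t|)$. Therefore
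\begin{equation}\label{eq:Delta}
n|\Delta_i|\le\int_0^1\Big\{\frac1{|B_t|}\int_{B_t}\Psi+\gamma(\lambda_t)\Big\}\,dt .
\end{equation}

Since $t\P_n\le\nu_t\le\P_n$, we have $tz\le\lambda_t\le z$ for $z:=\fhat(X_{(i)})$. So $\gamma(\lambda_t)\le\gamma(z)+\gamma(tz)$, and the second term in \eqref{eq:Delta} contributes at most $\gamma^*(z)$.

For the first term put $a_j:=H\Psi(X_{(j)})$. By Lemma~\ref{lem:dom}, the mean of $\Psi$ over $B_t$ is at most a convex combination of three numbers: $a_i$, an average of the $a_j$ over an index interval ending at $i-1$, and an average over an index interval starting at $i+1$. Let $A_i$ be the maximum of $a_i$ and all such averages. By \eqref{eq:HLd} in both directions, $\sum_iA_i^2\le9\sum_ia_i^2$. By \eqref{eq:HL}, $\E\sum_iA_i^2\le36n\|\Psi\|^2$. Since $n|\Delta_i|\le A_i+\gamma^*(\fhat(X_{(i)}))$, Minkowski's inequality completes the proof.
\end{proof}

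\subsubsection{The bias bound}
Put $\beta(u):=\E\hat F_n(Q(u))-u$. This function is nonnegative and absolutely continuous, it vanishes at $0$ and $1$, and $\beta'(u)=\E\fhat(Q(u))/\varphi(u)-1$ a.e. Moreover,
\[
\E\int w(\fhat-f)=\int_0^1w(Q(u))\,\beta'(u)\,du .
\]
We will decompose $\beta$ at a local scale determined by $f$ and $n$. Set $\varphi=\infty$ on $(-\infty,0]$ and $\varphi=0$ on $[1,\infty)$, and for $0<u<1$ define
\[
\ell(u):=\sup\{r>0:\varphi(u-r)\le e^{1/\sqrt{nr}}\varphi(u+r)\},\qquad\rho(u):=\ell(u)\vee n^{-1}.
\]
The set of such $r$ is a nonempty interval starting at $0$, and $\ell(u)\le u\wedge(1-u)$. If $r$ belongs to this set at $u$ and $|u-u'|<r$, then $r-|u-u'|$ belongs to it at $u'$. Hence $\ell$ and $\rho$ are $1$-Lipschitz.

\medskip\noindent\textbf{Step 1}: $\beta(u)\le C\sqrt{\rho(u)/n}$.

Put $r:=2\rho(u)$ and $\delta:=(nr)^{-1/2}\le1$. Since $r>\ell(u)$, either $\varphi(u+r)\le e^{-\delta/2}\varphi(u)$ or $\varphi(u-r)\ge e^{\delta/2}\varphi(u)$. Take $\lambda:=e^{-\delta/4}\varphi(u)$ in the first case and $\lambda:=e^{\delta/4}\varphi(u)$ in the second. The function $1-\lambda/\varphi$ is nonincreasing. In the first case it is at least $\delta/5$ on $(0,u]$, at most $\delta/4$ on $[u,1)$, and at most $-\delta/4$ beyond $u+r$. In the second case it is at most $-\delta/4$ on $[u,1)$, at least $-\delta/3$ on $(0,u]$, and at least $\delta/5$ before $u-r$. In both cases the function $d$ in \eqref{eq:switch} satisfies
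\[
d(t)\le\delta r-\delta|t-u|/5 .
\]
Since $\hat F_n$ lies below every affine majorant of $\F_n$, the left side of \eqref{eq:switch} dominates $(\hat F_n-\F_n)(Q(u))$. Lemma~\ref{lem:drift} gives $\beta(u)\le\delta r+C/(n\delta)\le C\sqrt{r/n}$.

\medskip\noindent\textbf{Step 2}: $|\beta'(u)|\le C/\sqrt{n\rho(u)}$ for a.e.\ $u$ with $\ell(u)>1/n$.

Let $1/n<r<\ell(u)$ and $\delta:=(nr)^{-1/2}$. Take $a=Q(u-r)$ in the first formula of \eqref{eq:minmax} and $b=Q(u+r)$ in the second. By the monotonicity of $f$,
\[
\varphi(u+r)(1-\xi')_+\le\fhat(Q(u))\le\varphi(u-r)(1+\xi),
\]
where $\E\xi$ and $\E\xi'$ are at most $2\delta$ by \eqref{eq:doob}. The ratios $\varphi(u\pm r)/\varphi(u)$ lie in $[e^{-\delta},e^\delta]$. So $|\beta'(u)|\le C\delta$, and we let $r\uparrow\ell(u)$.

\medskip\noindent\textbf{Step 3}: $\int_J(\beta'+1)^2\le25(|J|+1/n)$ for every interval $J=(u_1,u_2)$.

Let $x^*:=Q(u_2+1/n)$, with $x^*:=\infty$ if $u_2+1/n\ge1$. Split the supremum in the second formula of \eqref{eq:minmax} at $b=x^*$. For $x\in Q(J)$ this gives
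\[
\fhat(x)\le\Gamma(\P_n|_{(0,x^*]})(x)+f(x)\sup_{b>x^*}\frac{\P_n[x,b]}{P[x,b]}.
\]
The last supremum has mean at most $3$, by \eqref{eq:doob}. If $\Psi\ge0$ is supported in $Q(J)$, then $H\Psi$ vanishes to the left of $Q(J)$. So Lemma~\ref{lem:dom}, the Cauchy--Schwarz inequality and \eqref{eq:HL} give
\[
\E\int\Psi\fhat\le\int_{Q(u_1)}^{x^*}H\Psi\,dP+3P[\Psi]\le5(|J|+1/n)^{1/2}\|\Psi\| .
\]
The claim follows by duality.

\medskip\noindent\textbf{Step 4}: Summation.

Since $\int_0^11/\rho\ge1$, we can divide $[0,1]$ into finitely many intervals over each of which $1/\rho$ has integral between $1/2$ and $1$. Let $\chi_j$ be the piecewise linear hat functions at the division points, including $0$ and $1$, so that $\sum_j\chi_j=1$. The support $J_j$ of $\chi_j$ consists of at most two of the intervals. Since $|(\log\rho)'|\le1/\rho$, the function $\rho$ varies by a factor of at most $e^2$ on $J_j$. So on $J_j$ both $\rho$ and $1/|\chi_j'|$ are comparable to $|J_j|$.

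By Step 1, $\int_{J_j}(\chi_j'\beta)^2\le C/n$. If $\ell>1/n$ throughout the interior of $J_j$, Step 2 gives $\int_{J_j}\beta'^2\le C/n$. Otherwise $|J_j|\le C/n$, and Step 3 gives the same bound. Thus $(\chi_j\beta)'$ has $L_2$-norm at most $Cn^{-1/2}$. It also has integral zero, because $\chi_j\beta$ vanishes at both ends of $J_j$. Hence
\[
\Big|\int_0^1(w\circ Q)\,\beta'\Big|\le\sum_j\Big|\int_{J_j}(w\circ Q)(\chi_j\beta)'\Big|\le\frac C{\sqrt n}\sum_j\osc(w,Q(J_j))\le\frac{2C}{\sqrt n}V(w),
\]
since the $J_j$ with even $j$ do not overlap, and likewise for odd $j$. \qed

\subsection{Proof of Theorem~\ref{thm:fluct}}\label{sec:pffluct}
\textbf{Step 1}: Linear functionals.

Step functions are dense in $L_2(P)$, and $\Var Z_n(w)\le36\|w\|^2$ for all $n$. So by approximation,
\begin{equation}\label{eq:linear}
Z_n(w)-b_n(w)\dto Y_0(w)\qquad\text{for every }w\in L_2(P).
\end{equation}
If $x$ is not in a flat interval, then $\sqrt n(\hat F_n-\F_n)(x)$ is nonnegative and its mean tends to $\E\hat\G(x)=0$. Constants and the functions $\one\{f>\lambda\}$ span a dense subspace of the functions of $f$ in $L_2(P)$, and no $x_\lambda$ lies in a flat interval. The same approximation therefore gives
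\begin{equation}\label{eq:linear2}
Z_n(w)-b_n(w)=\sqrt n(\P_n-P)[w]+o_\P(1)\qquad\text{if $w$ is a function of }f .
\end{equation}

\medskip\noindent\textbf{Step 2}: Reduction.

Put $r(z,x):=g(z,x)-g(0,x)-\psi(x)z$, $\dot r:=\dot g-\psi$ and $T_n:=\tau(r,\fhat)$. By Step 1 it suffices to show that $T_n$ differs from its median by $o_\P(n^{-1/2})$. By the symmetrization inequality, this follows if
\begin{equation}\label{eq:sym}
\sqrt n(T_n-T_n')\to0\quad\text{in probability},
\end{equation}
where $T_n'$ is an independent copy of $T_n$. Under (B2)(a), after enlarging $\Psi$, we have $|\dot r(z,x)|\le\Psi(x)+W(z)$. Under (B2)(b), replacing $r(z,x)$ by $r(z\wedge B,x)$ changes $T_n$ with probability at most $f(0+)/B$. For $B>f(0+)$ this brings us to case (a), and we may then let $B\to\infty$. So we consider only case (a).

\medskip\noindent\textbf{Step 3}: Truncation.

Fix $\epsilon\in(0,1)$ and make the following choices in order.
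\begin{enumerate}
\item Choose $L>2$ with $P[(W\circ f)^2\one\{f\notin[2/L,L/2]\}]\le\epsilon^2$.
\item Choose $M\ge\sup_{[1/L,L]}W$ with $L\int_0^LW\one\{W>M\}\le\epsilon$.
\item Choose a compact set $A\subset\s$ of continuity points of $f$ with $\|(\Psi+M)\one_{A^c}\|\le\epsilon$.
\item Choose $0<\eta<\inf_Af$ with $\|\Psi_\eta\one_A\|\le\epsilon$, where $\Psi_\eta(x)$ is the essential supremum of $|\dot r(z,x)|$ over $|z-f(x)|\le\eta$. This is possible by (B1) and dominated convergence.
\end{enumerate}
For $x\in A$ let $r_n(z,x):=r(z',x)$, where $z'$ is the point of $[f(x)-\eta,f(x)+\eta]$ closest to $z$. For $x\notin A$ let $r_n(z,x):=r(z\wedge z_n^+,x)$ if $z\ge z_n^-$, and extend $r_n(\cdot,x)$ linearly to $[0,z_n^-]$ with $r_n(0,x)=0$.

Uniform convergence of the concave functions $\hat F_n$ to $F$ implies that $\fhat\to f$ uniformly on $A$, almost surely. Together with Lemma~\ref{lem:range}, this shows that $T_n=\tau(r_n,\fhat)$ with probability tending to one.

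Put $\gamma_n:=(W\wedge\epsilon\sqrt n)\one\{W>M\}$. For large $n$ and a.e.\ $z$,
\[
|\dot r_n(z,x)|\le\Psi_\eta(x)\one_A(x)+(\Psi(x)+M)\one_{A^c}(x)+K\gamma_n(z).
\]
For $z<z_n^-$ this uses \eqref{eq:gauge}, which bounds the mean of $W$ over $(0,z_n^-)$ by $K\epsilon\sqrt n$.

In the notation of Lemma~\ref{lem:var}, $\gamma_n^*\le\epsilon$ on $[1/L,L]$ by the choice of $M$. Also $\gamma_n^*\le(K+1)(W\wedge\epsilon\sqrt n)$ everywhere. Apply Lemma~\ref{lem:count} to $(W\wedge\epsilon\sqrt n)^2\one_{(L,\infty)}$ and $(W\wedge\epsilon\sqrt n)^2\one_{(0,1/L)}$. By \eqref{eq:doubling} and the choice of $L$, we get $\E\,\P_n[(\gamma_n^*\circ\fhat)^2]\le C_K\epsilon^2$, with $C_K$ depending only on $K$. Lemma~\ref{lem:var} now gives $n\Var\tau(r_n,\fhat)\le C_K'\epsilon^2$. As $\epsilon$ is arbitrary, Chebyshev's inequality yields \eqref{eq:sym}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
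For $\lambda>0$ and $z,y\ge0$ put $k_\lambda(z,y):=(z-\lambda)(\one\{z>\lambda\}-\one\{y>\lambda\})\ge0$, and define
\[
D_n(\lambda):=\int k_\lambda(\fhat(x),f(x))\,dx,\qquad
R_n(\lambda):=\max_{x\ge0}\{\F_n(x)-\lambda x\}-\{\F_n(x_\lambda)-\lambda x_\lambda\}.
\]
Since $\int(\fhat-\lambda)_+=\max_x\{\F_n(x)-\lambda x\}$, we have
\begin{equation}\label{eq:RD}
R_n(\lambda)=D_n(\lambda)+(\hat F_n-\F_n)(x_\lambda),
\end{equation}
and both terms are nonnegative.

Apply \eqref{eq:switch} with $x=x_\lambda$, and let $0<\delta\le1$. The function $1-\lambda/\varphi$ is nonnegative before $u$ and nonpositive after $u$. Its absolute value is at least $\delta/2$ outside a set of measure $r:=P(|\log(f/\lambda)|\le\delta)$. So $d(t)\le\delta(r-|t-u|)/2$, and Lemma~\ref{lem:drift} gives
\begin{equation}\label{eq:ER}
\E R_n(\lambda)\le\delta\,P(|\log(f/\lambda)|\le\delta)+\frac C{n\delta}.
\end{equation}

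\begin{lemma}\label{lem:R}
For every admissible gauge $\omega$, $\int_0^\infty R_n\,d\omega=o_\P(n^{-1/2})$.
\end{lemma}
\begin{proof}
In this proof $C$ may depend on $K$ and $\|W\circ f\|$, but not on $\epsilon$. Fix $\epsilon\in(0,1)$ and split the integral at $z_n^\pm$.

The middle range is covered by the sets $A_k:=\{2^k\le W<2^{k+1}\}$ with $1\le2^k\le\epsilon\sqrt n$. We have $\int_{A_k}d\omega\le2^{k+2}$, and $\omega'(\lambda)\le K2^{k+1}/\lambda$ on $A_k$. By Fubini's theorem, \eqref{eq:doubling} and Chebyshev's inequality, for $\delta\le1$,
\[
\int_{A_k}P(|\log(f/\lambda)|\le\delta)\,d\omega(\lambda)\le K2^{k+2}\delta\,P(W\circ f\ge2^ke^{-K})\le C2^{-k}\delta .
\]
Taking $\delta:=(4^k/n)^{1/3}$ in \eqref{eq:ER} gives $\E\int_{A_k}R_n\,d\omega\le C2^{k/3}n^{-2/3}$. The sum over $k$ is at most $C\epsilon^{1/3}n^{-1/2}$.

For the other two ranges we work on $\Omega_n$. If $\lambda>z_n^+$, then $R_n(\lambda)=\lambda x_\lambda\le P(f>\lambda)$. This range contributes at most
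\[
P[(W\circ f)\one\{W\circ f\ge\epsilon\sqrt n\}]=o(n^{-1/2}).
\]
If $\lambda<z_n^-$, then $R_n(\lambda)=\lambda(x_\lambda-X_{(n)})$. By \eqref{eq:gauge}, this range contributes at most
\[
\int_{X_{(n)}}^s\int_0^{f(x)}\lambda\,d\omega(\lambda)\,dx\le K^2\int_{X_{(n)}}^s(W\circ f)\,dP\le K^2(1-U_{(n)})^{1/2}\,\|(W\circ f)\one_{(X_{(n)},s)}\| .
\]
This is $o_\P(n^{-1/2})$, because $1-U_{(n)}=O_\P(1/n)$ and the last norm tends to zero. Finally let $\epsilon\downarrow0$.
\end{proof}

\noindent\textbf{Step 1}: The remainder $\mathcal R_n:=\tau(g,\fhat)-\tau(g,f)-\int\psi(\fhat-f)$ is $o_\P(n^{-1/2})$.

For $y>0$ and $z\ge0$ we have $\int_y^z\{\omega(t)-\omega(y)\}\,dt=\int k_\lambda(z,y)\,d\omega(\lambda)$. So under (B3)(a), $|\mathcal R_n|\le\int D_n\,d\omega$, and the claim follows from \eqref{eq:RD} and Lemma~\ref{lem:R}.

Under (B3)(b), take $B\ge f(0+)$ and work on the event $\{\fhat(0+)\le B\}$, whose probability is at least $1-f(0+)/B$. Since $\int k_\lambda(z,y)\lambda^{-1/3}\,d\lambda\ge\frac12(z-y)^2(z+y)^{-1/3}$,
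\[
\mathcal E_n:=\int\frac{(\fhat-f)^2}{(\fhat+f)^{1/3}}\le2\int_0^BR_n(\lambda)\lambda^{-1/3}\,d\lambda .
\]
By \eqref{eq:ER} with $\delta=n^{-1/3}$, the right side has mean at most $CB^{2/3}n^{-2/3}$. H\"older's inequality and $\int(\fhat+f)=2$ give $\int|\fhat-f|^{3/2}\le2^{1/4}\mathcal E_n^{3/4}$. Therefore
\[
|\mathcal R_n|\le2^{1/4}\epsilon\,\mathcal E_n^{3/4}+K_{B,\epsilon}(2B)^{1/3}\mathcal E_n .
\]
Letting $n\to\infty$, then $\epsilon\downarrow0$, and then $B\to\infty$ proves the claim. With \eqref{eq:linear} and Theorem~\ref{thm:bounds}(ii), we obtain the first two assertions of the theorem.

\medskip\noindent\textbf{Step 2}: Convergence of the bias.

Let $v(w)=0$. Partition $\s$ into finitely many intervals (cells) of probability at most $\delta$, and let $w_\delta$ be the step function of the $P$-averages of $w$ over the cells. Consider disjoint intervals $I_j$. If $I_j$ lies within one cell, then $\osc(w-w_\delta,I_j)=\osc(w,I_j)$. Otherwise $\osc(w-w_\delta,I_j)$ is at most the sum of the oscillations of $w$ over the cells that $I_j$ meets. Each cell meets at most two intervals of the second kind. Hence
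\[
V(w-w_\delta)\le3V^\delta(w)\to0\qquad(\delta\downarrow0).
\]
Since $b_n(w_\delta)\to m(w_\delta)$, Theorem~\ref{thm:bounds}(ii) gives $b_n(w)\to m(w)$. Taking $w=\psi$ proves \eqref{eq:main}.

Suppose in addition that $w$ is a function of $f$. Whenever a division point lies in a flat interval, add the endpoints of that interval to the partition. Then $w_\delta$ has no jump in any flat interval, so $m(w_\delta)=0$ by \eqref{eq:mean}. Hence $m(w)=0$, and the last assertion follows from \eqref{eq:linear2}. \qed

\subsection{Proof of Theorem~\ref{thm:nec}}\label{sec:pfnec}
If $f\in\mathcal D$, then $Q$ is uniformly continuous, and so $v(w)\le\sqrt{sf(0+)}\,v_s(w)$. Sufficiency in (i) and (ii) thus follows from Theorem~\ref{thm:main}.

For necessity we may take $L=1$, by scaling. We first show that the quantities $\langle\cdot\rangle_I$ in \eqref{eq:mean} control oscillations. In the rest of this subsection $\osc$ refers to Lebesgue measure.

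\begin{lemma}\label{lem:osc}
Let $\phi$ be continuously differentiable on a compact interval $J$. Let $\Lambda(J)$ be the supremum of $\sum_j|\langle\phi\rangle_{I_j}|$ over finite families of disjoint open subintervals of $J$. Then $\osc(\phi,J)\le C\Lambda(J)$.
\end{lemma}
\begin{proof}
The substitution $y=r^2$ verifies the identity
\[
(1-|x|)_+=\frac2\pi\int_0^1\frac{\sqrt{(r^2-x^2)_+}}{r\sqrt{1-r^2}}\,dr=\frac2\pi\int_0^1\frac{\sqrt2\;\zeta_{(-r,r)}(x)}{\sqrt{r(1-r^2)}}\,dr .
\]
So the tent function is a mixture of the functions $\zeta_{(-r,r)}$ with finite total weight. Let $e_I$ be the $L_2$-normalized Haar function of an interval $I\subset J$. Its primitive is a tent of height $\sqrt{|I|}/2$. Integration by parts and scaling give
\begin{equation}\label{eq:haar}
\Big|\int\phi\,e_I\Big|\le C\Lambda(I),\qquad\Big|\int\phi\,e_I\Big|\le\|\phi'\|_\infty|I|^{3/2}.
\end{equation}

Split $J$ into adjacent intervals $J_1,J_2$ with $|J_1|\le|J_2|$, and let $\phi_J$ be the mean of $\phi$ over $J$. In the Haar expansion of $\one_{J_1}$ on $J$, only the dyadic interval containing the splitting point contributes at each level. By \eqref{eq:haar},
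\[
\Big|\int_{J_1}(\phi-\phi_J)\Big|\le C\Lambda(J)\sum_{k\ge0}\frac{|J_1|\wedge2^{-k}|J|}{(2^{-k}|J|)^{1/2}}\le C\Lambda(J)|J_1|^{1/2}.
\]
The decomposition of variance then gives
\begin{equation}\label{eq:split}
\osc(\phi,J)^2\le\osc(\phi,J_1)^2+\osc(\phi,J_2)^2+C\Lambda(J)^2 .
\end{equation}

The interval function $\Lambda$ is superadditive, continuous from the inside, and satisfies $\Lambda(I)\le\|\phi'\|_\infty|I|^{3/2}$. Suppose that $J=[a,b]$ and $\Lambda(J)>0$. Splitting at $\sup\{x:\Lambda([a,x])\le\Lambda(J)/2\}$ gives two intervals on each of which $\Lambda$ is at most $\Lambda(J)/2$. (If $\Lambda(J)=0$, any split does so.) Iterating \eqref{eq:split} for $N$ generations yields
\[
\osc(\phi,J)^2\le C\Lambda(J)^2\sum_{k<N}2^k4^{-k}+\sum_I\osc(\phi,I)^2,
\]
where $I$ runs over the last generation. By Parseval's identity and both bounds in \eqref{eq:haar}, $\osc(\phi,I)^2\le C\Lambda(I)\|\phi'\|_\infty|I|^{3/2}$. Since $\Lambda(I)\le2^{-N}\Lambda(J)$, the last sum tends to zero as $N\to\infty$.
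\end{proof}

\noindent\textbf{Step 1}: A category argument.

Let $\mathcal F$ be the set of nonincreasing densities that are bounded by $1$, vanish beyond $2$, and satisfy $F(1)<3/4$. With the $L_1$-metric it is an open subset of a compact space, and hence a Baire space. Its members exceed $1/4$ on $(0,1]$. Those that are strictly decreasing on $(0,2)$ form a dense $G_\delta$ set $\mathcal F_0$.

We now write $b_n(w,f)$ to display the dependence on $f$. By Lemma~\ref{lem:dom}, $\int w\fhat$ is a Lebesgue integrable function of the sample on $(0,2)^n$. So $b_n(w,\cdot)$ is continuous on $\mathcal F$, by dominated convergence. By \eqref{eq:linear}, $Z_n(w)$ is tight if and only if $b_n(w,f)$ is bounded, and it converges in distribution if and only if $b_n(w,f)$ converges.

In case (i), the closed sets $\{f:\sup_n|b_n(w,f)|\le N\}$, $N\ge1$, cover $\mathcal F_0$. In case (ii), for any $\theta>0$, so do the closed sets $\{f:\sup_{n\ge N}|b_n(w,f)-b_N(w,f)|\le\theta/2\}$. By Baire's theorem and the continuity of $b_N(w,\cdot)$, there are a nonempty open set $\mathcal U\subset\mathcal F$ and constants $N,c$ such that
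\begin{equation}\label{eq:baire}
|b_n(w,f)-c|\le\theta\qquad(f\in\mathcal U,\ n\ge N).
\end{equation}
This holds for some finite $\theta$ in case (i), and for any prescribed $\theta>0$ in case (ii). It remains to show that \eqref{eq:baire} implies $v_1(w)\le C\theta$.

\medskip\noindent\textbf{Step 2}: Smoothing.

Choose $f_0\in\mathcal U$ that is continuous and strictly decreasing on $[0,2]$, with $f_0(0)<1$. Such densities are dense in $\mathcal F$. There is $\eta>0$ such that $f(\cdot/t)/t\in\mathcal U$ whenever $t\in[1-\eta,1]$ and $f$ is a nonincreasing density on $(0,2)$ with $\|f-f_0\|_\infty\le\eta$. By scale equivariance,
\[
b_n(w(t\,\cdot),f)=b_n(w,f(\cdot/t)/t).
\]
Let $k$ be a smooth probability density supported in $[1-\eta,1]$, and put $\tilde w(x):=\int w(tx)k(t)\,dt$. Then $\tilde w$ is smooth on $(0,\infty)$, and $|b_n(\tilde w,f)-c|\le\theta$ for all such $f$ and all $n\ge N$.

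\medskip\noindent\textbf{Step 3}: Comparison of two densities.

Choose $\delta$ so that $f_0$ varies by at most $\eta$ on intervals of length $\delta$. Let $a>0$, and let $I_j\subset(2a,1)$ be finitely many disjoint open intervals of length at most $\delta$. Obtain $f^+$ by replacing $f_0$ by its average on each $I_j$ with $\langle\tilde w\rangle_{I_j}\ge0$. Obtain $f^-$ in the same way from the remaining $I_j$. Step 2 applies to both densities, and their flat intervals are exactly the intervals used.

Write $\tilde w=w_0+w_1$, where $w_1(x):=\tilde w(x\vee a)$ has bounded variation on $(0,2)$ and $w_0$ vanishes beyond $a$. By \eqref{eq:mean},
\[
\lim_n\{b_n(w_1,f^+)-b_n(w_1,f^-)\}\ge\frac\kappa2\sum_j|\langle\tilde w\rangle_{I_j}| .
\]
To handle $w_0$, generate samples from $f^+$ and $f^-$ by applying their quantile functions to the same uniform variables. The samples coincide on $(0,2a]$. If both LCMs have a vertex in $[a,2a]$, then on $(0,a]$ both Grenander estimators equal $\Gamma(\P_n|_{(0,2a]})$. Since $f_0$ is strictly decreasing on $[a,2a]$, \eqref{eq:dkw} shows that this fails with exponentially small probability. Under either density, $\int w_0\fhat$ has second moment at most $4\int w_0^2$, by Lemma~\ref{lem:dom} and \eqref{eq:HL}. The Cauchy--Schwarz inequality now gives $b_n(w_0,f^+)-b_n(w_0,f^-)\to0$. By Step 2,
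\[
\sum_j|\langle\tilde w\rangle_{I_j}|\le4\theta/\kappa .
\]

By Lemma~\ref{lem:osc}, $\sum_i\osc(\tilde w,J_i)\le C\theta$ for all finite families of disjoint intervals $J_i\subset(0,1)$ of length at most $\delta$. (An interval with endpoint $0$ is handled by a limit.) The number $\delta$ does not depend on $k$. Letting $k$ concentrate at $1$, so that $\tilde w\to w$ in $L_2(0,1)$, we conclude that $v_1(w)\le C\theta$. The hypothesis was used only on $\mathcal F_0$, so the last assertion of the theorem also follows. \qed

\subsection{Proof of Theorem~\ref{thm:mu}}\label{sec:pfmu}
(i) Since $|h'|\le|h'(1)|+W$, all the integrals below converge absolutely. Taylor's formula reads
\[
h(z)-h(y)-h'(y)(z-y)=\int k_\lambda(z,y)h''(\lambda)\,d\lambda\qquad(y>0,\ z\ge0).
\]
Integrating over $x$ with $z=\fhat(x)$ and $y=f(x)$ gives
\[
\mu(h,\fhat)-\mu(h,f)-\int(h'\circ f)(\fhat-f)=\int D_n(\lambda)h''(\lambda)\,d\lambda .
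\]
Next, integrate the identity $h'(f(x))-h'(1)=\int(\one\{f(x)>\lambda\}-\one\{1>\lambda\})h''(\lambda)\,d\lambda$ with respect to $\hat F_n-\F_n$. This gives
\[
\int(h'\circ f)\fhat-\P_n[h'\circ f]=\int(\hat F_n-\F_n)(x_\lambda)\,h''(\lambda)\,d\lambda .
\]
Adding the two displays and using \eqref{eq:RD}, we obtain the exact expansion
\[
\mu(h,\fhat)-\mu(h,f)-(\P_n-P)[h'\circ f]=\int_0^\infty R_n(\lambda)h''(\lambda)\,d\lambda .
\]
The right side is $o_\P(n^{-1/2})$ by Lemma~\ref{lem:R}.

\medskip
(ii) We may assume that $h'$ is a gauge. By part (i), (a) implies \eqref{eq:mu} and (b). Clearly (b) implies (c). Suppose that (a) fails. Define $h_M$ by $h_M(0)=0$ and $h_M'=(-M)\vee h'\wedge M$. Both $h_M$ and $h-h_M$ are convex, and $h_M'$ is a bounded, hence admissible, gauge. By part (i),
\[
A_n:=\sqrt n\{\mu(h_M,\fhat)-\mu(h_M,f)\}\dto N(0,\sigma_M^2).
\]
By monotone convergence, $\sigma_M^2=\frac12\E\{h_M'(f(X_1))-h_M'(f(X_2))\}^2\to\infty$ as $M\to\infty$.

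For each $\lambda$, the quantity $\int(\fhat-\lambda)_+=\max_x\{\F_n(x)-\lambda x\}$ is nonincreasing in every $X_i$. On any finite subset of $[0,\infty)$, a convex function vanishing at $0$ agrees with a linear function plus a nonnegative combination of the functions $(z-\lambda)_+$. Since $\fhat$ takes finitely many values and $\int\fhat=1$, it follows that $A_n$ and $B_n:=\sqrt n\,\mu(h-h_M,\fhat)$ are both nonincreasing in every $X_i$.

Harris' inequality \citep[Theorem 2.15]{BLM13} states that two nonincreasing functions of independent variables are nonnegatively correlated. With $m_n$ a median of $B_n$, it gives
\begin{align*}
\P(A_n+B_n\ge m_n+\sigma_M)&\ge\tfrac12\,\P(A_n\ge\sigma_M),\\
\P(A_n+B_n\le m_n-\sigma_M)&\ge\tfrac12\,\P(A_n\le-\sigma_M).
\end{align*}
For large $M$, both right sides converge to $\frac12\P(N(0,1)\ge1)$. Now $A_n+B_n$ equals $\sqrt n\,\mu(h,\fhat)$ up to a deterministic constant. So for all large $n$, the law of $\sqrt n\,\mu(h,\fhat)$ gives mass at least $0.07$ to each of two half-lines at distance $2\sigma_M$. Since $\sigma_M$ can be made arbitrarily large, (c) fails. \qed

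\begin{thebibliography}{99}
\bibitem[Beare and Fang(2017)]{BF17} Beare, B.~K. and Fang, Z. (2017). Weak convergence of the least concave majorant of estimators for a concave distribution function. \emph{Electron. J. Stat.} 11, 3841--3870.
\bibitem[Bickel and Ritov(2003)]{BR03} Bickel, P.~J. and Ritov, Y. (2003). Nonparametric estimators which can be ``plugged-in''. \emph{Ann. Statist.} 31, 1033--1053.
\bibitem[Birg\'e(1989)]{B89} Birg\'e, L. (1989). The Grenander estimator: a nonasymptotic approach. \emph{Ann. Statist.} 17, 1532--1549.
\bibitem[Birman and Solomyak(1967)]{BS67} Birman, M.~Sh. and Solomyak, M.~Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.} 73, 331--355.
\bibitem[Boucheron et~al.(2013)]{BLM13} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Dai et~al.(2020)]{DSBR20} Dai, R., Song, H., Barber, R.~F. and Raskutti, G. (2020). The bias of isotonic regression. \emph{Electron. J. Stat.} 14, 801--834.
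\bibitem[del Barrio and Loubes(2019)]{dBL19} del Barrio, E. and Loubes, J.-M. (2019). Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47, 926--951.
\bibitem[Gin\'e and Nickl(2016)]{GN16} Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.
\bibitem[Grenander(1956)]{G56} Grenander, U. (1956). On the theory of mortality measurement. II. \emph{Skand. Aktuarietidskr.} 39, 125--153.
\bibitem[Groeneboom(1983)]{G83} Groeneboom, P. (1983). The concave majorant of Brownian motion. \emph{Ann. Probab.} 11, 1016--1027.
\bibitem[Groeneboom(2019)]{G19} Groeneboom, P. (2019). Grenander functionals and Cauchy's formula. arXiv:1902.08806.
\bibitem[Groeneboom and Jongbloed(2014)]{GJ14} Groeneboom, P. and Jongbloed, G. (2014). \emph{Nonparametric Estimation under Shape Constraints}. Cambridge University Press.
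\bibitem[Hardy and Littlewood(1930)]{HL30} Hardy, G.~H. and Littlewood, J.~E. (1930). A maximal theorem with function-theoretic applications. \emph{Acta Math.} 54, 81--116.
\bibitem[Jankowski(2014)]{J14} Jankowski, H. (2014). Convergence of linear functionals of the Grenander estimator under misspecification. \emph{Ann. Statist.} 42, 625--653.
\bibitem[John and Nirenberg(1961)]{JN61} John, F. and Nirenberg, L. (1961). On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14, 415--426.
\bibitem[Kulikov and Lopuha\"a(2005)]{KL05} Kulikov, V.~N. and Lopuha\"a, H.~P. (2005). Asymptotic normality of the $L_k$-error of the Grenander estimator. \emph{Ann. Statist.} 33, 2228--2255.
\bibitem[Mukherjee and Sen(2018)]{MS18} Mukherjee, R. and Sen, B. (2018). On efficiency of the plug-in principle for estimating smooth integrated functionals of a nonincreasing density. arXiv:1808.07915.
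\bibitem[M\"uller and Sawitzki(1991)]{MSa91} M\"uller, D.~W. and Sawitzki, G. (1991). Excess mass estimates and tests for multimodality. \emph{J. Amer. Statist. Assoc.} 86, 738--746.
\bibitem[S\"ohl(2015)]{S15} S\"ohl, J. (2015). Uniform central limit theorems for the Grenander estimator. \emph{Electron. J. Stat.} 9, 1404--1423.
\end{thebibliography}

\end{document}
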